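\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{\mathrm i}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\he}{\hat\epsilon}
\newcommand{\fit}{\beta^{\mathrm{fit}}}

\title{A Short Proof of Second Order Correctness of the Bootstrap\\ in Lasso and other Penalized Regression Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Chatterjee and Lahiri (2019) established second order correctness of the residual and the perturbation bootstrap for three classes of variable selection consistent estimators, one of which is the Lasso. Their proof rests on the general theory of multivariate Edgeworth expansions. We give a self-contained proof that handles all three classes and both bootstraps at once. The main step is to delete a small random fraction of the observations from the variance estimate, after which ordinary Fourier inversion suffices. Several of the original hypotheses turn out to be unnecessary. A few others have to be made precise, and two examples show that the Lasso statement is false without this.
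\end{abstract}

\tableofcontents

\section{Introduction}

We observe
\begin{equation}
y_i=x_i'\beta+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
with non-random $x_i\in\R^p$ and iid errors from a fixed law. The design, $p$ and $\beta$ may change with $n$, and the non-zero coordinates of $\beta$ are the first $p_0\ge1$. A penalized estimator $\hat\beta$ minimizes
\begin{equation}\label{crit}
\sum_{i=1}^n(y_i-x_i't)^2+n\sum_{j=1}^pP_{\lambda,j}(|t_j|),\qquad \lambda=\lambda_n>0 .
\end{equation}
Das, Chatterjee and Lahiri (2019), hereafter DCL, study three classes of estimators that recover the support of $\beta$.
\begin{enumerate}[label=(\Roman*)]
\item Estimators that coincide, with high probability, with least squares on the true support. Examples are SCAD, MCP and post-selection least squares.
\item Weighted $\ell_1$ estimators, with $P_{\lambda,j}(u)=\lambda\tilde P'(|\tilde\beta_j|)u$ for an initial estimator $\tilde\beta$. The adaptive Lasso of Zou (2006) is an example.
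\item The Lasso of Tibshirani (1996), with $P_{\lambda,j}(u)=\lambda u/n$.
\end{enumerate}
Let $D$ be a $q\times p$ matrix with $q$ fixed, and put $T=\sqrt nD(\hat\beta-\beta)$. The main result of DCL is their Theorems 5--7, one for each class. It says that both bootstraps approximate the law of a studentized $T$, bias corrected in class III, with error $o_p(n^{-1/2})$ uniformly over convex sets.

Their proof first expands the joint law of the numerator and the variance estimate in $\R^{q+1}$, by Theorem 20.6 of Bhattacharya and Ranga Rao (1986). That theorem does not apply to resampled residuals, so a second expansion is obtained along the lines of Babu and Singh (1984). The expansions are carried to the pivots by the method of Bhattacharya and Ghosh (1978), cumulants are computed, and further terms are added for the bias in class II.

We use none of this theory. Up to a common shift and a negligible error, every pivot is a ratio
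\[
n^{-1/2}\sum a_j\eta_j\Big/\Big(n^{-1}\sum c_j\eta_j^2\Big)^{1/2}
\]
with iid $\eta_j$. Delete each term from the denominator with probability $n^{-\alpha}$, for a small $\alpha>0$. The ratio changes by only $o(n^{-1/2})$, and it becomes \emph{linear} in the deleted variables. Its characteristic function is therefore negligible for $|t|\ge n^\alpha$, up to a cutoff supplied by a little Gaussian noise. For $|t|\le n^\alpha$ a first order Taylor expansion is enough. This is Lemma~\ref{core}, and it applies unchanged to the data and to both bootstraps. Beyond Fourier inversion, the proof quotes only two classical inequalities for sums.

The ingredients have a history. Removing the nonlinear part of a statistic on a block of observations goes back to Chan and Wierman (1977) and Callaert and Janssen (1978). Bernoulli randomization is used to bound characteristic functions by Bentkus and G\"otze (1999); see also Bentkus, G\"otze and van Zwet (1997). For scalar statistics of iid data, Helmers (1991) and Bloznelis and Putter (2003) proved second order correctness with a smoothness condition on the linear part alone. Gaussian perturbation of self-normalized sums appears in Beckedorf and Rohde (2022). Our optimality argument for the Lasso is that of Zhao and Yu (2006) and Wainwright (2009). What we add is a short combination of these devices that covers weighted arrays, convex sets and both resampling schemes. The closest predecessors of DCL are Chatterjee and Lahiri (2013) and Das, Gregory and Lahiri (2019), who treat the adaptive Lasso through Edgeworth theory. The recent higher order bootstrap results of Koike (2024) require Stein kernels, and the couplings of Cattaneo, Masini and Underwood (2026) for the bootstrap are coarser than the $o(n^{-1/2})$ needed here.

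Section~\ref{sec:boot} recalls the two bootstraps. Section~\ref{sec:ass} lists the assumptions and compares them with those of DCL. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Description of the Bootstrap Methods}\label{sec:boot}

Let $X$ be the design matrix and $\he=y-X\hat\beta$. Probability and expectation given the data are written $\P_*$ and $\E_*$. In class II, the initial estimator is recomputed from each bootstrap sample.

\subsection{Residual Bootstrap}
Draw $\epsilon_1^*,\dots,\epsilon_n^*$ with replacement from the centered residuals. The estimator computed from the responses $X\hat\beta+\epsilon^*$ is $\hat\beta^*$.

\subsection{Perturbation Bootstrap}
Let $G_i^*\ge0$ be iid with mean $\mu_{G^*}>0$, independent of the data, and put $w_i=G_i^*/\mu_{G^*}-1$. The estimator computed from the responses $x_i'\hat\beta+\he_iw_i$ is $\hat\beta^{**}$. Up to a positive factor and an additive constant, its criterion is the perturbed criterion (2.2) of DCL, as one sees by expanding the squares.

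\section{Assumptions}\label{sec:ass}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. For sequences of length $n$, products are coordinatewise, and
\[
\|u\|_k=\Big(n^{-1}\sum|u_i|^k\Big)^{1/k},\qquad \ip uv=n^{-1}\sum u_iv_i .
\]
A superscript $(1)$ selects the first $p_0$ coordinates or columns. Let $C_{11}$, assumed invertible, and $C_{21}$ be the usual blocks of $X'X/n$. Denote the columns of $X$ by $X_j$ and those of $X^{(1)}C_{11}^{-1}$ by $Z_k$. Put
\[
\xi_i=D^{(1)}C_{11}^{-1}x_i^{(1)},\quad \Sigma=n^{-1}\sum\xi_i\xi_i',\quad s=\sgn\beta^{(1)},\quad \beta_{\min}=\min_{k\le p_0}|\beta_k| .
\]
An event holds \emph{with high probability} (w.h.p.) if its complement has $\P$-probability $o(n^{-1/2})$ or, for a bootstrap event, $\P_*$-probability $o_p(n^{-1/2})$. A variable satisfies Cram\'er's condition if its characteristic function has $\limsup_{|t|\to\infty}|\chi(t)|<1$. Fix $r\ge4$.

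\begin{enumerate}[label=(A.\arabic*)]
\item Every coordinate of $C_{21}C_{11}^{-1}s$ is at most $1-\delta_0$ in modulus, for some $\delta_0>0$.
\item $\max_{j\le p}\|X_j\|_{2r}+\max_{k\le p_0}\|Z_k\|_{2r}=O(1)$, and $p=O(n^{r-3/2})$.
\item $\|\Sigma^{-1}\|+\|\xi\|_8=O(1)$, and $p_0=o(\sqrt n/\log n)$.
\item $\beta_{\min}\ge K_1\lambda n^{-1}\sqrt{p_0}\,\|C_{11}^{-1}\|$ for some $K_1>1$.
\item $\E\epsilon_1=0$, $\E\epsilon_1^2=\sigma^2$, $\E|\epsilon_1|^{2r}<\infty$, and $\epsilon_1$ satisfies Cram\'er's condition.
\item $\E w_1^2=\E w_1^3=1$, $\E|w_1|^{2r}<\infty$, and $w_1$ satisfies Cram\'er's condition.
\item There are positive constants $\gamma,\kappa,K_2,\delta_1$ and $\delta_2<\min(1/2,\delta_1,\delta_1/\gamma)$ such that, with $\Delta=K_2n^{\delta_2-1/2}$:
\begin{enumerate}[label=(\roman*)]
\item $\tilde P'\ge0$ is differentiable on $(0,\infty)$, $\tilde P'(u)\ge\kappa u^{-\gamma}$ for small $u$, and $\tilde P'(0)=\infty$;
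\item $\sqrt n\lambda p_0\max_{k\le p_0}\tilde P'(|\beta_k|)=O(n^{-\delta_1})$ and $\lambda n^{(1+\gamma)/2}\ge\kappa p_0n^{\delta_1}$;
\item w.h.p.\ $\max_j|\tilde\beta_j-\beta_j|\le\Delta$, and the bootstrap version of $\tilde\beta$ is within $\Delta$ of $\hat\beta$ in the same sense;
\item $\sqrt n\lambda p_0|\tilde P''(u)|=o(n^{-\delta_2})$, uniformly over $u>0$ within $2\Delta$ of some $|\beta_k|$, $k\le p_0$.
\end{enumerate}
\item[(A.7)$'$] $p_0\lambda\sqrt{\log n}=o(n^{3/4})$ and $\lambda\ge K_0\sqrt{p_0n\log n}$. Here $K_0$ is a large enough constant, determined by $r,\delta_0,K_1$, the bound in (A.2) and the laws of $\epsilon_1$ and $w_1$.
\end{enumerate}

With $r=4$, these follow from the hypotheses of DCL, except at four points where the printed hypotheses need to be completed.
\begin{enumerate}[label=(\alph*)]
\item DCL print the range $j\le p_0$ in (A.1), and an upper bound on $\tilde P'$ in (A.7)(i). These are slips: their selection argument needs the forms above.
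\item The bound on $p$ is the one in Remark 4 of DCL, although their theorems omit it. We use it only to get \eqref{noise}, a bound on which their proof also relies.
\item DCL allow any positive constant in (A.4) and in their condition $\lambda\ge\delta_1p_0\sqrt{n\log n}$. The theorem is then false; see Remark~\ref{ex}. Their lower bound on $\lambda$ implies ours once $p_0$ exceeds a constant. Their alternative form of (A.4) implies ours up to the constant.
\item DCL bound the derivatives of $\tilde P$ at the points $|\beta_k|$ and assume continuity there, without specifying uniformity in $n$. Condition (A.7)(iv) is our uniform version. Both it and $\delta_2<1/2$ follow from their conditions when $\tilde P'$ is a multiple of $u^{-\gamma}$, by \eqref{bmin} below. This includes every class II example in DCL. For other penalties we take them as hypotheses.
\end{enumerate}

\section{Bootstrap and its Higher Order Properties}\label{sec:main}

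Let $T^*=\sqrt nD(\hat\beta^*-\hat\beta)$ and $T^{**}=\sqrt nD(\hat\beta^{**}-\hat\beta)$. A hat on $D^{(1)},C_{11},s,\xi_i$ or $\Sigma$ means that it is computed from the support and signs of $\hat\beta$. Put $\hat b=-\lambda\hat D^{(1)}\hat C_{11}^{-1}\hat s/(2\sqrt n)$ in class III, and $\hat b=0$ otherwise. Define
\begin{gather*}
\check\sigma^2=\|\he\|_2^2,\qquad \hat\sigma^2=\check\sigma^2-\ip1\he^2,\qquad \tilde\Sigma=n^{-1}\sum\hat\xi_i\hat\xi_i'\he_i^2,\\
\sigma^*=\|\epsilon^*\|_2,\qquad \sigma^{**}=\|(y-X\hat\beta^{**})w\|_2 .
\end{gather*}
The pivots of DCL, set to zero when undefined, are
\[
R=\frac{T-\hat b}{\hat\sigma},\quad R^*=\frac{T^*-\hat b}{\sigma^*},\quad
\check R=\frac{\hat\Sigma^{-1/2}(T-\hat b)}{\check\sigma},\quad
\check R^*=\frac{\check\sigma\,\tilde\Sigma^{-1/2}(T^{**}-\hat b)}{\sigma^{**}} .
\]
Let $\mathcal C_q$ be the class of convex Borel subsets of $\R^q$.

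\begin{theo}\label{main}
Assume (A.3), (A.5) and one of the following.
\begin{enumerate}[label=(\Roman*)]
\item W.h.p., in the sample and in the bootstrap sample, the estimator has support $\{1,\dots,p_0\}$ and equals least squares on that support.
\item The estimator is in class II, and (A.2) and (A.7) hold.
\item The estimator is the Lasso, and (A.1), (A.2), (A.4) and (A.7)$'$ hold.
\end{enumerate}
Then
\[
\sup_{B\in\mathcal C_q}|\P_*(R^*\in B)-\P(R\in B)|=o_p(n^{-1/2}).
\]
Under (A.6) as well,
\[
\sup_{B\in\mathcal C_q}|\P_*(\check R^*\in B)-\P(\check R\in B)|=o_p(n^{-1/2}).
\]
\end{theo}

\begin{remark}
Cases I--III are Theorems 5--7 of DCL. We do not need their joint Cram\'er conditions on $(\epsilon_1,\epsilon_1^2)$ and $(w_1,w_1^2)$, or a nonsingular joint covariance for the numerator and the variance estimate. Their bound $p_0=o(\sqrt n(\log n)^{-3/2})$ is also relaxed.
\end{remark}

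\begin{remark}\label{ex}
Both examples below have standard normal errors and satisfy the printed hypotheses of Theorem 7 of DCL.

The first shows that $K_1$ cannot be arbitrary. Take $p=1$, $x_i=D=1$, $\lambda=n^{2/3}$ and $\beta=3\lambda/(4n)$. The Lasso soft-thresholds the mean at $\lambda/(2n)$. So $\hat\beta=\lambda/(4n)+O_p(n^{-1/2})$, and $\hat\beta^*=0$ with probability tending to one. Hence $R^*\to\infty$, while $R$ is asymptotically normal.

The second shows that $K_0$ cannot be arbitrary. For $n$ a power of two, let $X$ be a Hadamard matrix whose first column is all ones. Take $\beta'=D=(1,0,\dots,0)$ and $\lambda=\sqrt{n\log n}$. The scores $N_j=X_j'\epsilon/\sqrt n$ are iid standard normal, and w.h.p.
\[
R=N_1/\hat\sigma,\qquad \hat\sigma^2=n^{-1}\sum_{j\ge2}\min(N_j^2,\tfrac14\log n).
\]
The last average has mean $1-n^{-1/8+o(1)}$ and variance $O(1/n)$. Thus $\P(|R|\le1)=\P(|N_1|\le1)-n^{-1/8+o(1)}$. But w.h.p.\ $R^*=\sum\epsilon_i^*/(\sum\epsilon_i^{*2})^{1/2}$, and $\E_*\epsilon_1^{*4}=O_p(1)$ by \eqref{MZ} below. By the Berry--Esseen theorem, and Chebyshev's inequality for the denominator, the distribution function of $R^*$ is within $O_p(n^{-1/4})$ of the standard normal one.
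\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Notations}
The letters $K$ and $\kappa$ denote positive constants that may change from line to line. Put $\rho_n=(n\log n)^{-1/2}$. We write $A=\bar o(a_n)$ if, for each fixed $\varepsilon>0$, $|A|\le\varepsilon a_n$ w.h.p. Let $H=n^{-1}\sum_{k\le p_0}Z_kX_k'$ be the orthogonal projection onto the span of $X_1,\dots,X_{p_0}$. Then $\sum_jH_{ij}^2=H_{ii}\le1$ and $\sum_iH_{ii}=p_0$.

In each of the three \emph{models} (original, residual, perturbation), an estimator $\fit$ is computed from responses $X\beta^\circ+e$, where
\[
(\beta^\circ,e)=(\beta,\epsilon),\qquad(\hat\beta,\epsilon^*),\qquad(\hat\beta,\he w).
\]
Probabilities and expectations in the last two are conditional on the data, and we may discard data events of probability $o(1)$.

For independent centered $A_i$, constants $f_i$, $k\ge2$ and $x>0$, we use the inequalities of Marcinkiewicz and Zygmund (1937) and of Fuk and Nagaev (1971). With constants depending only on $k$,
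\begin{align}
\E\Big|\sum f_iA_i\Big|^k&\le K\Big(\sum f_i^2\Big)^{k/2}\max_i\E|A_i|^k,\label{MZ}\\
\P\Big(\Big|\sum A_i\Big|>x\Big)&\le Kx^{-k}\sum\E|A_i|^k+2\exp\Big(-\kappa x^2\Big/\sum\E A_i^2\Big).\label{FN}
\end{align}

\subsection{Preliminary Lemmas}

\begin{lem}\label{core}
Let $\eta_1,\dots,\eta_n$ be iid with mean $0$, variance $1$, third moment $\mu$ and characteristic function $\chi$. Let $a_j\in\R^q$ and $c_j\ge0$ be constants with $n^{-1}\sum a_ja_j'=I_q$ and $n^{-1}\sum c_j=1$. Suppose that
\begin{equation}\label{hyp}
\E\eta_1^8+\|a\|_4^4+\|c\|_4^4\le M,\qquad |\chi(u)|\le e^{-\min(u^2,1)/M}\quad\text{for }|u|\le n^{1/8}.
\end{equation}
Put $S=n^{-1/2}\sum a_j\eta_j$ and $V=n^{-1}\sum c_j\eta_j^2$. Define $\psi$ by its Fourier transform
\[
\hat\psi(t)=e^{-|t|^2/2}\big(1-\im n^{-1/2}\pi(t)\big),\qquad
\pi(t)=\frac{\mu}{6n}\sum_j\big\{(t'a_j)^3+3(1-|t|^2)c_jt'a_j\big\}.
\]
Let $\alpha=1/(2q+18)$. Then, for every random vector $Q$ and every $\rho>0$,
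\[
\sup_{B\in\mathcal C_q}\Big|\P(Q\in B)-\int_B\psi\Big|\le K(n^{-1/2-\alpha/3}+\rho)+\P(|Q-S/\sqrt V|>\rho),
\]
where $K$ depends only on $q$ and $M$, and $S/\sqrt V=0$ if $V=0$.
\end{lem}

\begin{proof}
We may assume that $n$ is large.

\emph{Step 1: deletion.} Put $\theta=n^{-\alpha}$ and $h=n^{-1/2-\alpha}$. Take iid Bernoulli$(\theta)$ variables $I_j$ and a standard normal vector $N$, independent of each other and of everything else. Set
\[
U=n^{-1}\sum(1-I_j)c_j(\eta_j^2-1),\qquad W=S\,(1-\tfrac12\sin U).
\]
The sine serves only to keep the second factor in $[\frac12,\frac32]$. By \eqref{FN} with $k=4$, outside an event of probability $K/(\theta n)$,
\begin{equation}\label{tails}
|S|+|N|+\sqrt n\,|V-1|+\sqrt{n/\theta}\,|V-1-U|\le K\sqrt{\log n}.
\end{equation}
Since $V^{-1/2}=1-\frac12(V-1)+O((V-1)^2)$ near $V=1$, this implies
\begin{equation}\label{close}
|S/\sqrt V-(W+hN)|\le Kn^{-1/2-\alpha/2}\log n .
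\end{equation}

\emph{Step 2: the range $n^\alpha\le|t|\le n^{1/2+2\alpha}$.} Condition on all the $I_j$, and on the $\eta_j$ with $I_j=0$. This fixes $\tau=1-\frac12\sin U$, so the conditional characteristic function of $W$ has modulus $\prod_{I_j=1}|\chi(\tau t'a_j/\sqrt n)|$.

Let $J=\{j:|a_j|^2\le2M\}$. Then $\sum_{j\notin J}|a_j|^2\le n/2$, so $\sum_J(t'a_j)^2\ge n|t|^2/2$. For $j\in J$ the argument of $\chi$ is at most $n^{1/8}$ in modulus. By \eqref{hyp} the corresponding factor is at most $e^{-u_j}$, where
\[
u_j=\frac1M\min\Big(\frac{(t'a_j)^2}{4n},1\Big)\ge\kappa\,\frac{(t'a_j)^2}{|t|^2}\min\Big(\frac{|t|^2}n,1\Big).
\]
Thus $\sum_Ju_j\ge\kappa n^{2\alpha}$. Averaging over the $I_j$ and using $u_j\le1$ gives
\[
|\E e^{\im t'W}|\le\prod_{j\in J}\big(1-\theta(1-e^{-u_j})\big)\le\exp\Big(-\frac\theta2\sum_Ju_j\Big)\le e^{-\kappa n^\alpha}.
\]

\emph{Step 3: the range $|t|\le n^\alpha$.} Put $Y=t'S$. By \eqref{MZ}, $\E Y^4\le K|t|^4$ and $\E U^4\le K/n^2$. Since $|\sin U-U|\le U^2$,
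\[
\E e^{\im t'W}=\E e^{\im Y}-\tfrac\im2\E[YUe^{\im Y}]+O\big((1+|t|^2)/n\big).
\]
The numbers $t_j=t'a_j/\sqrt n$ are $O(n^{\alpha-1/4})$. Near zero define $g(u)=\E[(\eta_1^2-1)e^{\im u\eta_1}]/\chi(u)$, so that $g(0)=0$, $g'(0)=\im\mu$ and $|g''|\le K$. By independence, for $u$ near $1$,
\[
\E e^{\im uY}=e^{F(u)},\qquad \E[Ue^{\im uY}]=G(u)e^{F(u)},
\]
where $F(u)=\sum\log\chi(ut_j)$ and $G(u)=(1-\theta)n^{-1}\sum c_jg(ut_j)$. Differentiating the second identity at $u=1$ yields
\[
\E e^{\im t'W}=e^{F(1)}\big\{1-\tfrac12G'(1)-\tfrac12G(1)F'(1)\big\}+O\big((1+|t|^2)/n\big).
\]
Taylor's formula and \eqref{hyp} give
\begin{gather*}
F(1)=-\tfrac12|t|^2-\tfrac{\im\mu}6\sum t_j^3+O(|t|^4/n),\qquad F'(1)=-|t|^2+O(|t|^3/\sqrt n),\\
G(1),\ G'(1)=\im\mu(1-\theta)n^{-1}\sum c_jt_j+O(|t|^2/n).
\end{gather*}
Substituting, and noting that $|t|^3/\sqrt n\to0$, we obtain
\[
|\E e^{\im t'W}-\hat\psi(t)|\le K\theta n^{-1/2}e^{-|t|^2/4}+K(1+|t|^2)/n .
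\]

\emph{Step 4: inversion.} Adding $hN$ multiplies the characteristic function by $e^{-h^2|t|^2/2}$. This factor is $1+O(|t|^2/n)$, and its integral over $|t|>n^{1/2+2\alpha}$ is smaller than any power of $1/n$. By Steps 2 and 3 and Fourier inversion, the density $f$ of $W+hN$ satisfies
\[
\sup|f-\psi|\le K\big(n^{-1/2-\alpha}+n^{-1+(q+2)\alpha}\big)\le Kn^{-1/2-\alpha}.
\]
The function $\psi$ is the normal density times a cubic with bounded coefficients, so $|\psi(x)|\le Ke^{-|x|^2/4}$. By this and \eqref{tails}, both $f$ and $|\psi|$ have mass $O(n^{\alpha-1})$ on $|x|>\log n$. Hence
\begin{equation}\label{tv}
\int|f-\psi|\le Kn^{-1/2-\alpha}(\log n)^q .
\end{equation}

\emph{Step 5: convex sets.} Let $\rho'$ be $\rho$ plus the right side of \eqref{close}, and let $A=[-\rho',\rho']^q$. Put $B^+=B+A$ and $B^-=\{x:x+A\subset B\}$. Each is reached from $B$ through convex sets in $q$ steps, one for each axis. A step changes every line parallel to that axis in at most two intervals of length $\rho'$. By Fubini's theorem, $\int_{B^+\setminus B^-}|\psi|\le K\rho'$. Whenever $|Q-(W+hN)|\le\rho'$, we have
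\[
W+hN\in B^-\ \Longrightarrow\ Q\in B\ \Longrightarrow\ W+hN\in B^+ .
\]
The lemma now follows from \eqref{close} and \eqref{tv}.
\end{proof}

The next lemma is the only place where the penalty appears. It and Lemma~\ref{var} are stated under the assumptions of Theorem~\ref{main}.

\begin{lem}\label{rep}
There is a non-random $d^0$ in the range of $H$, with $\|d^0\|_8^2=o(\rho_n)$, such that in each model, w.h.p., $\fit$ has support $\{1,\dots,p_0\}$ and
\begin{equation}\label{eq:rep}
X(\fit-\beta^\circ)=He+d,\qquad \|d-d^0\|_8=o(1/n).
\end{equation}
In class I, $d=d^0=0$. In class II, $\|d^0\|_8=O(n^{-1/2-\delta_1})$. In class III, w.h.p.\ $d=d^0$ and $\hat b=n^{-1/2}\sum\xi_id^0_i$. Moreover, for non-random $f_i\ge0$ and $0\le k\le2r$,
\begin{equation}\label{res}
\|\he-\epsilon\|_8=o_p(1),\qquad \sum f_i|\he_i|^k=O_p\Big(\sum f_i\Big).
\end{equation}
\end{lem}

\begin{proof}
First, \eqref{eq:rep} for the original model implies \eqref{res}. Indeed, $\he=\epsilon-H\epsilon-d$ and $\max|d_i|\le n^{1/8}\|d\|_8=o(1)$. By \eqref{MZ}, $\E|(H\epsilon)_i|^k\le KH_{ii}^{k/2}$ for $2\le k\le2r$; in particular $\E\|H\epsilon\|_8^8\le Kp_0/n$. Markov's inequality gives both claims.

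In class I, \eqref{eq:rep} is the hypothesis. For classes II and III, run the following argument first in the original model. Then run it in the bootstrap models, where \eqref{res} and the bounds on $\hat\beta$ are available.

For a large constant $L$, w.h.p.
\begin{equation}\label{noise}
\max_{j\le p}|\ip{X_j}e|+\max_{k\le p_0}|\ip{Z_k}e|\le L\sqrt{\log n/n}.
\end{equation}
To see this, apply \eqref{FN} with exponent $2r$ to these at most $2p$ sums. By (A.2) and \eqref{res}, each variance is at most $Kn$, and the $2r$th moments of all their summands total $O_p(np)$. The failure probability is thus $O_p(np(n\log n)^{-r})+4pn^{-\kappa L^2}$, which is small enough. Since $\|He\|_2^2=\sum_k\ip{X_k}e\ip{Z_k}e$, it follows that
\begin{equation}\label{noise2}
\max_j|\ip{X_j}{e-He}|\le KL\sqrt{p_0\log n/n}.
\end{equation}

Write the penalty in \eqref{crit} as $2n\sum\omega_j|t_j|$, and put $d=-\sum_{k\le p_0}s_k\omega_kZ_k$. Consider the candidate $t$ with
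\[
t_k=\beta_k^\circ+\ip{Z_k}{e+d}\quad(k\le p_0),\qquad t_j=0\quad(j>p_0).
\]
Its residual is $e-He-d$, whose inner product with $X_k$ is $s_k\omega_k$ for $k\le p_0$. So $t$ satisfies the optimality conditions if
\begin{equation}\label{kkt}
\sgn t^{(1)}=s,\qquad |\ip{X_j}{e-He-d}|<\omega_j\quad(j>p_0).
\end{equation}
It is then the unique minimizer. Indeed, all minimizers have the same residual, the strict inequalities force them to vanish for $j>p_0$, and $C_{11}$ is invertible. It remains to check \eqref{kkt} and to bound $d$.

\emph{Class III.} Here $\omega_j=\lambda/(2n)$, and we take $d^0=d$. Then $\|d^0\|_8\le Kp_0\lambda/n=o(\rho_n^{1/2})$. By (A.1), $|\ip{X_j}d|\le(1-\delta_0)\omega_j$ for $j>p_0$. With \eqref{noise2}, this gives the inequalities in \eqref{kkt} for large $K_0$.

Next put $m_n=\lambda n^{-1}\sqrt{p_0}\|C_{11}^{-1}\|$. We have $|\ip{Z_k}d|\le m_n/2$. Also $|\ip{Z_k}e|\le KLm_n/K_0$, because $\|C_{11}^{-1}\|\ge\|X_1\|_2^{-2}\ge\kappa$. For large $K_0$, one fit therefore moves each coefficient by less than $K_1m_n/2\le\beta_{\min}/2$. The signs survive both the original fit and the bootstrap fit. The formula for $\hat b$ follows from $\hat s=s$.

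\emph{Class II.} By (A.7)(ii), $\tilde P'(\beta_{\min})\le Kn^{\gamma/2-2\delta_1}$. So (A.7)(i) gives
\begin{equation}\label{bmin}
\beta_{\min}\ge\kappa\min(1,n^{2\delta_1/\gamma-1/2}),\qquad\text{whence}\qquad \Delta=o(\beta_{\min}).
\end{equation}
Let $d^0$ be $d$ with $\omega_k$ replaced by $\lambda\tilde P'(|\beta_k|)/2$. By (A.2) and (A.7)(ii), $\|d^0\|_8=O(n^{-1/2-\delta_1})$. The initial estimator is w.h.p.\ within $2\Delta$ of $\beta$ in every coordinate. In the bootstrap models this uses $\max_k|\hat\beta_k-\beta_k|=O(\sqrt{\log n/n})$, obtained below for the original model. The mean value theorem and (A.7)(iv) now give $\|d-d^0\|_8=o(1/n)$.

Hence $\|d\|_2=o(n^{-1/2})$, and each fit moves the coefficients by $O(\sqrt{\log n/n})=o(\beta_{\min})$. So the signs survive. For $j>p_0$ we have $\omega_j\ge\kappa\lambda\Delta^{-\gamma}\ge\kappa p_0n^{\delta_1-\gamma\delta_2-1/2}$. This dominates both \eqref{noise2} and $|\ip{X_j}d|\le K\|d\|_2$.
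\end{proof}

\begin{lem}\label{var}
\begin{enumerate}[label=(\alph*)]
\item Both $\hat\sigma^2$ and $\check\sigma^2$ equal $\|\epsilon\|_2^2+\bar o(\rho_n)$.
\item $\sigma^{**2}=\|\he w\|_2^2+\bar o(\rho_n)$.
\item In class II, $\tilde\Sigma=\sigma^2\Sigma+O_p(n^{-1/2})$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a variable \emph{small} if its mean and variance are $O(p_0)$, or $O_p(p_0)$ in a bootstrap model. A small variable is $\bar o(n\rho_n)$ by Chebyshev's inequality, since $p_0=o(n\rho_n)$ and $p_0/(n\rho_n)^2=o(n^{-1/2})$.

If the $u_i$ are independent and centered, then $u'Hu$ has mean $\sum H_{ii}\E u_i^2$, and its variance is at most
\[
\sum H_{ii}^2\E u_i^4+2\sum H_{ij}^2\E u_i^2\E u_j^2\le3\sum H_{ii}\E u_i^4 .
\]
By \eqref{res}, therefore,
\begin{equation}\label{quad}
\|Hu\|_2^2=\bar o(\rho_n)\qquad\text{for }u=\epsilon,\quad u=\he w,\quad u=\he(w^2-1).
\end{equation}

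(a) By \eqref{eq:rep}, $\check\sigma^2=\|\epsilon\|_2^2-\|H\epsilon\|_2^2+\|d\|_2^2$ and $|\ip1\he|\le|\ip1\epsilon|+\|H\epsilon+d\|_2$. Apply \eqref{quad} and \eqref{FN}.

(b) Write $m=X(\hat\beta^{**}-\hat\beta)=f+d^*$ with $f=H(\he w)$, as in \eqref{eq:rep}. Since $Hm=m$ and $H\he=-d$,
\[
\sigma^{**2}-\|\he w\|_2^2=-2\ip{H(\he(w^2-1))-d}{m}+\|wm\|_2^2 .
\]
The inner product is $\bar o(\rho_n)$ by \eqref{quad}. So is $\|wd^*\|_2^2\le\|w\|_4^2\|d^*\|_4^2$, because $\|w\|_4\le K$ w.h.p.\ by Chebyshev's inequality. It remains to bound $\|wf\|_2^2$.

Put $k_{ij}=H_{ij}\he_j$ and $v_i=\sum_jk_{ij}^2$. By Cauchy--Schwarz and \eqref{res},
\[
\sum(v_i+v_i^2)\le\sum H_{jj}(\he_j^2+\he_j^4)=O_p(p_0).
\]
With $u_i=w_i^2-1$ and $g_i=f_i-k_{ii}w_i$, we have
\[
\sum w_i^2f_i^2\le4\sum f_i^2+6\sum k_{ii}^2(1+w_i^4)+2\sum u_ig_i^2 .
\]
The first sum is covered by \eqref{quad}. The second has independent terms and is small. The third equals
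\[
\sum k_{ij}^2u_i+\sum k_{ij}^2u_iu_j+\sum k_{ij}k_{il}u_iw_jw_l ,
\]
each sum running over distinct indices. The products appearing here are centered, and two of them are orthogonal unless they involve the same set of variables. So the third sum has variance at most $K\sum v_i^2$, and it too is small.

(c) Let $h_i=H_{ii}$. By (A.2), $\|h\|_2\le n^{-1}\sum_k\|X_k\|_4\|Z_k\|_4\le Kp_0/n$. Let $f_i$ be a fixed entry of $\xi_i\xi_i'$, so that $\|f\|_4\le K$. Then
\[
\E\|H\epsilon\|_4^4\le K\|h\|_2^2,\qquad \E\|H(f\epsilon)\|_2^2=\sigma^2\ip h{f^2}\le K\|h\|_2 .
\]
With $g=\epsilon-\he=H\epsilon+d$, it follows that
\[
|\ip f{\he^2-\epsilon^2}|\le\|f\|_2\|g\|_4^2+2\|H(f\epsilon)\|_2\|g\|_2=o_p(n^{-1/2}).
\]
Finally, $\ip f{\epsilon^2-\sigma^2}$ is centered with variance $O(1/n)$.
\end{proof}

\subsection{Proof of Results}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Lemma~\ref{core} with the following choices. In each row, $S=\Gamma n^{-1/2}\sum\xi_ie_i$.
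\[
\begin{array}{l|cccc}
\text{model}&\Gamma&\eta_j&a_j&c_j\\ \hline
\text{original}&\Gamma_0=\sigma^{-1}\Sigma^{-1/2}&\epsilon_j/\sigma&\Sigma^{-1/2}\xi_j&1\\
\text{residual}&\hat\sigma^{-1}\Sigma^{-1/2}&\epsilon_j^*/\hat\sigma&\Sigma^{-1/2}\xi_j&1\\
\text{perturbation}&\tilde\Sigma^{-1/2}&w_j&\tilde\Sigma^{-1/2}\xi_j\he_j&\he_j^2/\check\sigma^2
\end{array}
\]

\emph{Step 1: the three expansions agree.} Let $f_i$ be a monomial of degree at most three in the coordinates of $\xi_i$, and let $k\le3$. H\"older's inequality with \eqref{res}, followed by Chebyshev's inequality, gives
\[
\ip f{\he^k}=\ip f{\epsilon^k}+o_p(1)=\ip f1\,\E\epsilon_1^k+o_p(1).
\]
Hence $\hat\sigma$ and $\check\sigma$ tend to $\sigma$, $\E_*\epsilon_1^{*3}$ tends to $\E\epsilon_1^3$, and $\Gamma-\Gamma_0$ tends to $0$, all in probability. Using $\E w_1^3=1$, we see that the coefficients of $\pi$ in either bootstrap model differ by $o_p(1)$ from those in the original model. The corresponding functions $\psi^*$ and $\psi$ therefore satisfy
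\begin{equation}\label{match}
\int|\psi^*-\psi|=o_p(n^{-1/2}).
\end{equation}

\emph{Step 2: condition \eqref{hyp}.} By \eqref{res}, $\|\he\|_8\le K$ with probability tending to one. With Step 1 and H\"older's inequality, this gives the moment bounds for a fixed $M$. These in turn give $|\chi(u)|\le1-u^2/4$ on a fixed interval $|u|\le u_0$. Outside that interval, Cram\'er's condition bounds $|\chi|$ away from $1$ in the original and perturbation models. The same bound passes to the residual model for $|u|\le n^{1/8}$, because
\[
\sup_{|u|\le Kn^{1/8}}\Big|n^{-1}\sum e^{\im u\he_j}-\E e^{\im u\epsilon_1}\Big|=o_p(1).
\]
Indeed, replacing $\he$ by $\epsilon$ costs at most $Kn^{1/8}\|\he-\epsilon\|_2=o_p(1)$, by \eqref{eq:rep} and \eqref{quad}. The remaining difference has Lipschitz constant $O_p(1)$, and variance at most $1/n$ at each of the $O(n^{1/4})$ points of a grid of mesh $n^{-1/8}$.

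\emph{Step 3: reduction of the pivots.} W.h.p.\ $\hat\Sigma=\Sigma$. So each of $\Sigma^{-1/2}R$, $\check R$, $\Sigma^{-1/2}R^*$ and $\check R^*$ has the form
\[
Q=\hat V^{-1/2}\,\Gamma\big(\sqrt nD(\fit-\beta^\circ)-\hat b\big),
\]
where $\hat V$ is $\hat\sigma^2/\sigma^2$, $\check\sigma^2/\sigma^2$, $\sigma^{*2}/\hat\sigma^2$ and $\sigma^{**2}/\check\sigma^2$ respectively. In the third case $\hat V=V$, and in the others $\hat V=V+\bar o(\rho_n)$ by Lemma~\ref{var}. By Lemma~\ref{rep}, w.h.p.
\[
\sqrt nD(\fit-\beta^\circ)-\hat b=n^{-1/2}\sum\xi_i(e_i+d_i)-\hat b=n^{-1/2}\sum\xi_ie_i+b+o(n^{-1/2}).
\]
Here $b=0$ in classes I and III, and $b=n^{-1/2}\sum\xi_id_i^0=O(n^{-\delta_1})$ in class II. In class II, Lemma~\ref{var} also gives $\Gamma=\Gamma_0+O_p(n^{-1/2})$, since $A\mapsto A^{-1/2}$ is Lipschitz on compact sets of positive definite matrices. Combining these facts with the bounds on $S$ and $V$ in \eqref{tails}, we get
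\[
Q-\Gamma_0b=S/\sqrt V+\bar o(n^{-1/2}).
\]

The shift $\Gamma_0b$ is non-random and is the same in every model. Apply Lemma~\ref{core} to $Q-\Gamma_0b$ with $\rho=\varepsilon n^{-1/2}$, and let $\varepsilon\downarrow0$. Uniformly over $\mathcal C_q$, its law is within $o(n^{-1/2})$ of $\psi$ in the original model, and within $o_p(n^{-1/2})$ of $\psi^*$ in a bootstrap model. Since $\mathcal C_q$ is invariant under invertible affine maps, \eqref{match} gives both assertions.
\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Babu, G. J. and Singh, K. (1984). On one term Edgeworth correction by Efron's bootstrap. \emph{Sankhy\=a A} 46, 219--232.
\item Beckedorf, P. and Rohde, A. (2022). Non-uniform bounds and Edgeworth expansions in self-normalized limit theorems. arXiv:2207.14402.
\item Bentkus, V. and G\"otze, F. (1999). Optimal bounds in non-Gaussian limit theorems for $U$-statistics. \emph{Ann. Probab.} 27, 454--521.
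\item Bentkus, V., G\"otze, F. and van Zwet, W. R. (1997). An Edgeworth expansion for symmetric statistics. \emph{Ann. Statist.} 25, 851--896.
\item Bhattacharya, R. N. and Ghosh, J. K. (1978). On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} 6, 434--451.
\item Bhattacharya, R. N. and Ranga Rao, R. (1986). \emph{Normal Approximation and Asymptotic Expansions}. Krieger.
\item Bloznelis, M. and Putter, H. (2003). Second-order and bootstrap approximation to Student's $t$-statistic. \emph{Theory Probab. Appl.} 47, 300--307.
\item Callaert, H. and Janssen, P. (1978). The Berry--Esseen theorem for $U$-statistics. \emph{Ann. Statist.} 6, 417--421.
\item Cattaneo, M. D., Masini, R. P. and Underwood, W. G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.
\item Chan, Y.-K. and Wierman, J. (1977). On the Berry--Esseen theorem for $U$-statistics. \emph{Ann. Probab.} 5, 136--139.
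\item Chatterjee, A. and Lahiri, S. N. (2013). Rates of convergence of the adaptive LASSO estimators to the oracle distribution and higher order refinements by the bootstrap. \emph{Ann. Statist.} 41, 1232--1259.
\item Das, D., Chatterjee, A. and Lahiri, S. N. (2019). Higher order refinements by bootstrap in Lasso and other penalized regression methods. arXiv:1909.06649.
\item Das, D., Gregory, K. and Lahiri, S. N. (2019). Perturbation bootstrap in adaptive Lasso. \emph{Ann. Statist.} 47, 2080--2116.
\item Fuk, D. H. and Nagaev, S. V. (1971). Probability inequalities for sums of independent random variables. \emph{Theory Probab. Appl.} 16, 643--660.
\item Helmers, R. (1991). On the Edgeworth expansion and the bootstrap approximation for a Studentized $U$-statistic. \emph{Ann. Statist.} 19, 470--484.
\item Koike, Y. (2024). High-dimensional bootstrap and asymptotic expansion. arXiv:2404.05006.
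\item Marcinkiewicz, J. and Zygmund, A. (1937). Sur les fonctions ind\'ependantes. \emph{Fund. Math.} 29, 60--90.
\item Tibshirani, R. (1996). Regression shrinkage and selection via the lasso. \emph{J. Roy. Statist. Soc. B} 58, 267--288.
\item Wainwright, M. J. (2009). Sharp thresholds for high-dimensional and noisy sparsity recovery using $\ell_1$-constrained quadratic programming (Lasso). \emph{IEEE Trans. Inform. Theory} 55, 2183--2202.
\item Zhao, P. and Yu, B. (2006). On model selection consistency of Lasso. \emph{J. Mach. Learn. Res.} 7, 2541--2563.
\item Zou, H. (2006). The adaptive lasso and its oracle properties. \emph{J. Amer. Statist. Assoc.} 101, 1418--1429.
\end{list}

\end{document}
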